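\documentclass{amsart}
\usepackage{amssymb,mathrsfs,tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bit}[1]{\textbf{\textit{#1}}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Spc}{\mathcal{S}}
\newcommand{\Psh}{\mathcal{P}}
\newcommand{\Loc}{\mathscr{L}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\Yo}{\mathrm{Yo}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\op}{\mathrm{op}}
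\newcommand{\Cat}{\mathrm{Cat}_\infty}
\newcommand{\RelCat}{\mathrm{RelCat}_\infty}
\newcommand{\ihom}{\underline{\mathrm{hom}}}
\DeclareMathOperator{\Fun}{Fun}

\begin{document}

\title{Deriving Quillen adjunctions via \v{C}ech nerves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mazel-Gee's theorem that a Quillen adjunction of model $\infty$-categories induces an adjunction on localizations. The main step is an induction on connectivity along the \v{C}ech nerve of an acyclic fibration. The same argument handles Quillen equivalences, two-variable Quillen adjunctions, and monoidal, symmetric monoidal, and enriched model structures.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

\subsection{Descending adjunctions to localizations}

A model $\infty$-category $\M$ presents the $\infty$-category $\Loc\M$ obtained by inverting its weak equivalences. In \cite{MG21}, Mazel-Gee shows that the usual structures on model $\infty$-categories pass to these localizations. The purpose of this paper is to give a simpler proof of his main theorem, in its original generality. In particular, we assume only finite limits and colimits, and factorizations need not be functorial.

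\begin{thm*}[\ref{thm:main} and \ref{cor:equivalence}]
Every \bit{Quillen adjunction} $F : \M \rightleftarrows \N : G$ of model $\infty$-categories has a canonical derived adjunction $\LL F : \Loc\M \rightleftarrows \Loc\N : \RR G$. For a \bit{Quillen equivalence}, the derived functors are inverse equivalences.
\end{thm*}

The other headline results of \cite{MG21} follow with little extra work.

\begin{thm*}[\ref{thm:two}]
Every \bit{two-variable Quillen adjunction} has a canonical derived two-variable adjunction, which depends on it functorially.
\end{thm*}

\begin{thm*}[\ref{thm:monoidal} and \ref{thm:enriched}]
If $\V$ is a (symmetric) \bit{monoidal model $\infty$-category}, then $\Loc\V$ is closed (symmetric) monoidal. If $\M$ is a \bit{$\V$-enriched model $\infty$-category}, then $\Loc\M$ is enriched and bitensored over $\Loc\V$.
\end{thm*}

The proof has two steps. First, we restrict the presheaf $\hom_\M(-,x)$ to the cofibrant objects and force it to invert weak equivalences. We show that the result depends only on the weak equivalence class of $x$. The reason is that this construction satisfies descent along acyclic fibrations, and descent improves any connectivity estimate by one. Second, we force the bifunctor $\hom_\N(Fx,y) \simeq \hom_\M(x,Gy)$ to invert weak equivalences, where $x$ is cofibrant and $y$ is fibrant. By the first step, doing this in the variable $x$ gives $\hom_{\Loc\M}(x,\RR G\,y)$, and doing it in the variable $y$ gives $\hom_{\Loc\N}(\LL F\,x,y)$. Each of these already inverts weak equivalences in the other variable, so the two agree.

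\begin{rem}
With functorial factorizations, one can argue by deformations, as in \cite{DHKS,Shu}. Without them, the earlier proofs include the following.
\begin{itemize}
\item For model 1-categories, the main theorem is due to Hinich \cite[Proposition 1.5.1]{Hin16} and Mazel-Gee \cite{MG16}. Both use hammock localizations and explicit descriptions of their hom-spaces.
\item The proof in \cite{MG21} uses Cisinski's theory of derivable categories, Quillen's Theorem A, model structures on $\Fun([n],\M)$, the theorem that the Rezk nerve computes localizations, and the description of cocartesian fibrations as lax colimits.
\item Cisinski \cite[Theorem 7.5.30]{Cis} obtains the adjunction from absolute Kan extensions, in the manner of Maltsiniotis \cite{Mal}. The existence of these Kan extensions rests on the theory developed in \cite[Chapter 7]{Cis}, which includes a calculus of fractions and Reedy fibrant diagrams. His theorem is more general than the one treated here: it needs no lifting axiom, whereas our proof does.
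\end{itemize}
We use none of these tools. We never replace a diagram by a co/fibrant one, and we never describe the hom-spaces of a localization by zigzags or resolutions. The general facts that we do use are listed in \S\ref{sec:conventions}.
\end{rem}

\begin{rem}
Several ideas below have precedents. The closest precedent for our induction is in \cite[\S 1.3]{Hin16}, where the homology of categories of cofibrant replacements is shown to vanish by an induction involving fiber products with an acyclic fibration. That is one step towards verifying a localization criterion proved by means of Rezk nerves. Our induction is applied to presheaves on the localization, and so yields the comparison of localizations directly. The characterization of hom-spaces in a localization by a universal property among space-valued functors is used by Nuiten \cite[\S 2]{Nui}. The idea of deriving both adjoints at once by localizing the correspondence between them is present in \cite{MG16,MG21} and is developed by Hinich in \cite{Hin20}; our second step is a version of it for bifunctors. Finally, the device in \S\ref{sec:monoidal} of adjoining the unit to the cofibrant objects is taken from Kock--To\"en \cite{KT}.
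\end{rem}

\subsection{Conventions}\label{sec:conventions}

We choose a universe in which the model $\infty$-categories under discussion are small. We write $\Spc$ for the $\infty$-category of spaces and $\Yo : \C \to \Psh(\C) = \Fun(\C^\op,\Spc)$ for the Yoneda embedding.

A \bit{relative $\infty$-category} is an $\infty$-category $\C$ with a subcategory of weak equivalences containing all equivalences. Its \bit{localization} $\gamma : \C \to \Loc\C$ is characterized by the property that, for every $\E$, restriction identifies $\Fun(\Loc\C,\E)$ with the full subcategory of $\Fun(\C,\E)$ on the functors that invert weak equivalences. Full subcategories, opposites, and products carry the evident weak equivalences. We have $\Loc(\C^\op) \simeq (\Loc\C)^\op$, and currying shows that $\Loc(\C \times \D) \simeq \Loc\C \times \Loc\D$.

For the main theorem, we use the following facts beyond the basic formalism of $\infty$-categories.
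\begin{enumerate}
\item[(S1)] For $f : \C \to \D$, restriction $f^* : \Psh(\D) \to \Psh(\C)$ has a left adjoint $f_!$, and the Yoneda lemma gives $f_! \circ \Yo \simeq \Yo \circ f$ \cite[Proposition 5.2.6.3]{HTT}. We use the same notation for covariant functors to $\Spc$.
\item[(S2)] Colimits of spaces are stable under base change \cite[Lemma 6.1.3.14]{HTT}.
\item[(S3)] If a map of spaces $X \to Y$ is surjective on $\pi_0$, then $Y$ is the geometric realization of its \v{C}ech nerve \cite[Corollaries 6.2.3.5 and 7.2.1.15]{HTT}.
\item[(S4)] An adjunction $f \dashv g$ is the same as an equivalence of bifunctors $\hom(f-,-) \simeq \hom(-,g-)$ \cite[\S 6.1]{Cis}.
\end{enumerate}

\subsection{Outline}

\begin{itemize}
\item In \S\ref{sec:statements}, we recall the definitions and state the main theorem and its corollary.
\item In \S\ref{sec:auxiliary}, we prove two elementary lemmas that do not involve model structures.
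\item In \S\ref{sec:proofs}, we prove the main theorem and its corollary.
\item In \S\ref{sec:two}, we repeat the second step of that proof with one more variable.
\item In \S\ref{sec:monoidal} and \S\ref{sec:enriched}, we deduce the monoidal and enriched statements.
\end{itemize}

\section{Quillen adjunctions and Quillen equivalences}\label{sec:statements}

In this section we state the main results. Their proofs are given in \S\ref{sec:proofs}.

Following \cite[\S 1]{MG14}, a \bit{model $\infty$-category} is an $\infty$-category $\M$ with finite limits and colimits, equipped with wide subcategories of weak equivalences, cofibrations, and fibrations that satisfy Quillen's axioms:
\begin{itemize}
\item weak equivalences have the two-out-of-three property, and all three classes are closed under retracts;
\item a commutative square from a cofibration to a fibration admits a lift if either of the two is acyclic, i.e.\ a weak equivalence;
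\item every map factors as a cofibration followed by an acyclic fibration, and also as an acyclic cofibration followed by a fibration.
\end{itemize}
The axioms are self-dual. By the usual retract argument, the (acyclic) fibrations and the (acyclic) cofibrations are characterized by their lifting properties. Hence the former are stable under base change and the latter under cobase change. We write $\M^c$ and $\M^f$ for the full subcategories of cofibrant and of fibrant objects.

An adjunction $F : \M \rightleftarrows \N : G$ is a \bit{Quillen adjunction} if $F$ preserves cofibrations and acyclic cofibrations, or equivalently if $G$ preserves fibrations and acyclic fibrations. It is a \bit{Quillen equivalence} if in addition, for $x \in \M^c$ and $y \in \N^f$, a map $Fx \to y$ is a weak equivalence exactly when its transpose $x \to Gy$ is one.

\begin{thm}\label{thm:main}
Let $F : \M \rightleftarrows \N : G$ be a Quillen adjunction of model $\infty$-categories.
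\begin{enumerate}
\item The functors $\Loc\M^c \to \Loc\M$ and $\Loc\N^f \to \Loc\N$ are equivalences, and the restrictions $F|_{\M^c}$ and $G|_{\N^f}$ preserve weak equivalences. Localizing these restrictions therefore gives functors
\[ \LL F : \Loc\M \simeq \Loc\M^c \to \Loc\N \qquad \text{and} \qquad \RR G : \Loc\N \simeq \Loc\N^f \to \Loc\M . \]
\item There is a canonical adjunction $\LL F \dashv \RR G$. More precisely, there is a contractible space of equivalences
\[ \varphi : \hom_{\Loc\N}(\LL F-,-) \xrightarrow{\sim} \hom_{\Loc\M}(-,\RR G-) \]
equipped with a homotopy filling the square
\begin{equation}\label{eq:square}
\begin{tikzcd}
\hom_\N(Fx,y) \arrow{r}{\sim} \arrow{d}[swap]{\gamma} & \hom_\M(x,Gy) \arrow{d}{\gamma} \\
\hom_{\Loc\N}(\gamma Fx,\gamma y) \arrow{r}{\varphi} & \hom_{\Loc\M}(\gamma x,\gamma Gy)
\end{tikzcd}
\end{equation}
of functors of $(x,y) \in (\M^c)^\op \times \N^f$.
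\end{enumerate}
\end{thm}

We call $\LL F \dashv \RR G$ the \bit{derived adjunction}.

\begin{cor}\label{cor:equivalence}
If $F \dashv G$ is a Quillen equivalence, then $\LL F \dashv \RR G$ is an adjoint equivalence.
\end{cor}

\section{Reflections and geometric realizations}\label{sec:auxiliary}

This section contains two lemmas, one for each step of the proof.

\subsection{Reflections}

We first name the process of forcing a functor to invert weak equivalences.

\begin{defn}
Let $\C$ be a relative $\infty$-category. A functor $\C \to \Spc$ is \bit{homotopical} if it inverts weak equivalences. A map $A \to B$ in $\Fun(\C,\Spc)$ is a \bit{reflection} if $B$ is homotopical and $\hom(B,P) \to \hom(A,P)$ is an equivalence for every homotopical $P$.
\end{defn}

Thus a reflection is an initial object among homotopical functors under $A$. Since $\gamma^*$ is fully faithful with image the homotopical functors, a map $A \to \gamma^* B$ is a reflection if and only if its transpose $\gamma_! A \to B$ is an equivalence.

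\begin{lem}\label{lem:one-variable}
Let $\C$ and $\D$ be relative $\infty$-categories, and let $A \to B$ be a map in $\Fun(\C \times \D,\Spc)$ with $B$ homotopical. If $A(-,d) \to B(-,d)$ is a reflection for every $d \in \D$, then $A \to B$ is a reflection.
\end{lem}

\begin{proof}
Identify $\Fun(\C \times \D,\Spc)$ with $\Fun(\D,\Fun(\C,\Spc))$. Postcomposition with $\gamma^*\gamma_!$ is left adjoint to the inclusion of the functors that are homotopical in the variable $\C$. By hypothesis, this left adjoint inverts $A \to B$. So $\hom(B,P) \to \hom(A,P)$ is an equivalence whenever $P$ is homotopical in the variable $\C$, and in particular whenever $P$ is homotopical.
\end{proof}

\subsection{Geometric realizations}

For $n \geq -1$, a map of spaces is \bit{$n$-connective} if each of its fibers has contractible $(n-1)$-truncation. Every map is $(-1)$-connective. For $n \geq 0$, an $n$-connective map is bijective on $\pi_i$ for $i < n$ and surjective on $\pi_n$. So a map that is $n$-connective for all $n$ is an equivalence. The following is a case of a familiar estimate.

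\begin{lem}\label{lem:realization}
Let $X_\bullet$ be a simplicial space and let $n \geq -1$. If the degeneracy $X_0 \to X_k$ is $n$-connective for every $k$, then $X_0 \to |X_\bullet|$ is $(n+1)$-connective.
\end{lem}

\begin{proof}
Let $Z_\bullet$ be the fiber of $X_\bullet$ over a point of $|X_\bullet|$. Then $|Z_\bullet| \simeq \pt$ by (S2). The degeneracy $Z_0 \to Z_k$ is $n$-connective, being a base change of $X_0 \to X_k$. It also has a retraction, so it is injective on every $\pi_i$. It therefore induces an equivalence on $n$-truncations.\footnote{For $n=-1$ this says that $Z_0$ is empty if and only if $Z_k$ is, which holds because there are maps in both directions.} Thus the simplicial object $\tau_{\leq n} Z_\bullet$ is constant. Since $\tau_{\leq n}$ is a left adjoint, we obtain $\tau_{\leq n} Z_0 \simeq \tau_{\leq n}|Z_\bullet| \simeq \pt$.
\end{proof}

\section{The proofs of Theorem \ref{thm:main} and Corollary \ref{cor:equivalence}}\label{sec:proofs}

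We begin with the key result, which concerns a single model $\infty$-category $\M$.

\begin{notn}
Write $\lambda : \M^c \to \Loc\M^c$ for the localization. Define functors $r : \M \to \Psh(\M^c)$ and $h : \M \to \Psh(\Loc\M^c)$ by
\[ r(x) = \hom_\M(-,x)|_{\M^c} \qquad \text{and} \qquad h(x) = \lambda_!\, r(x) . \]
By (S1) we have $h|_{\M^c} \simeq \Yo \circ \lambda$. In particular, $h$ inverts weak equivalences between cofibrant objects.
\end{notn}

\begin{prop}\label{prop:key}
The functor $h$ inverts all weak equivalences.
\end{prop}

\begin{proof}
We prove the following statement by induction on $n \geq -1$.
\begin{itemize}
\item[$(*_n)$] For every weak equivalence $c \to x$ with $c$ cofibrant, the map $h(c) \to h(x)$ is objectwise $n$-connective.
\end{itemize}
The statement $(*_{-1})$ is vacuous. Assume $(*_n)$, and let $c \to x$ be a weak equivalence with $c$ cofibrant. Factor it as a cofibration $c \to q$ followed by an acyclic fibration $q \to x$. Then $c \to q$ is a weak equivalence between cofibrant objects, so $h(c) \to h(q)$ is an equivalence. It remains to show that $h(q) \to h(x)$ is objectwise $(n+1)$-connective.

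Let $q_\bullet$ be the \v{C}ech nerve of $q \to x$ in $\M$, so that $q_k = q \times_x \cdots \times_x q$ with $k+1$ factors. We make two observations.
\begin{enumerate}
\item[(a)] \emph{The map $|h(q_\bullet)| \to h(x)$ is an equivalence.} Since $r$ preserves finite limits, $r(q_\bullet)$ is the \v{C}ech nerve of $r(q) \to r(x)$. This map is objectwise surjective on $\pi_0$, because maps out of cofibrant objects lift along acyclic fibrations. So $|r(q_\bullet)| \simeq r(x)$ by (S3). Now apply $\lambda_!$, which preserves colimits.
\item[(b)] \emph{Each degeneracy $h(q) \to h(q_k)$ is objectwise $n$-connective.} A projection $q_k \to q$ is a composite of base changes of $q \to x$, hence an acyclic fibration. Its section $q \to q_k$ is therefore a weak equivalence with cofibrant source, and $(*_n)$ applies to it.
\end{enumerate}
Applying Lemma \ref{lem:realization} objectwise to $h(q_\bullet)$ now proves $(*_{n+1})$.

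It follows that $h$ inverts every weak equivalence with cofibrant source. Given an arbitrary weak equivalence $x \to x'$, choose a weak equivalence $c \to x$ with $c$ cofibrant. Then $h$ inverts both $c \to x$ and $c \to x'$, so it inverts $x \to x'$.
\end{proof}

The next result is stated for an intermediate subcategory $\M'$ for the sake of \S\ref{sec:monoidal}. The main theorem needs only the case $\M' = \M$.

\begin{cor}\label{cor:cofibrant}
Let $\M' \subset \M$ be a full subcategory containing $\M^c$, with localization $\gamma : \M' \to \Loc\M'$.
\begin{enumerate}
\item The induced functor $j : \Loc\M^c \to \Loc\M'$ is an equivalence.
\item For every $x \in \M'$, the map
\[ u_x : \hom_\M(-,x) \to \hom_{\Loc\M'}(\gamma-,\gamma x) \]
of presheaves on $\M^c$ given by applying $\gamma$ is a reflection.
\end{enumerate}
\end{cor}

\begin{proof}
The target of $u_x$ is $\lambda^* j^* \Yo(\gamma x)$. Transposing twice gives a map
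\[ \theta_x : j_!\, h(x) \to \Yo(\gamma x) , \]
natural in $x \in \M'$. If $x$ is cofibrant, then $r(x)$ is represented by $x$ and $u_x$ classifies $\id_{\gamma x}$, so $\theta_x$ is an equivalence. By Proposition \ref{prop:key}, both the source and the target of $\theta$ invert weak equivalences. Every object receives a weak equivalence from a cofibrant one, so $\theta_x$ is an equivalence for all $x$.

For the same reason, every $h(x)$ is representable. Hence $h|_{\M'} \simeq \Yo \circ Q \circ \gamma$ for some functor $Q : \Loc\M' \to \Loc\M^c$. The equivalence $h|_{\M^c} \simeq \Yo \circ \lambda$ gives $Qj\lambda \simeq \lambda$, and the equivalence $\theta$ gives $jQ\gamma \simeq \gamma$. By the universal properties of $\lambda$ and $\gamma$, the functor $Q$ is inverse to $j$. This proves (1).

It follows that $j_! \dashv j^*$ is an adjoint equivalence. So the transpose $\lambda_!\, r(x) \to j^*\Yo(\gamma x)$ of $\theta_x$ is also an equivalence, which is (2).
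\end{proof}

We also need Brown's lemma \cite{Bro}, whose classical proof applies unchanged.

\begin{lem}\label{lem:brown}
If a functor $\Phi$ between model $\infty$-categories takes acyclic cofibrations to weak equivalences, then it preserves weak equivalences between cofibrant objects.
\end{lem}

\begin{proof}
Given such a weak equivalence $w : a \to b$, factor $(w,\id) : a \sqcup b \to b$ as a cofibration $(i_a,i_b) : a \sqcup b \to z$ followed by an acyclic fibration $p$. Then $i_a$ and $i_b$ are acyclic cofibrations. Since $p\,i_b \simeq \id$, the map $\Phi(p)$ is a weak equivalence. Hence so is $\Phi(w) \simeq \Phi(p)\,\Phi(i_a)$.
\end{proof}

We can now prove the main results.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) follows from Corollary \ref{cor:cofibrant}(1), Lemma \ref{lem:brown}, and their duals.

For part (2), consider the span
\[ \hom_{\Loc\N}(\gamma Fx,\gamma y) \longleftarrow \hom_\N(Fx,y) \simeq \hom_\M(x,Gy) \longrightarrow \hom_{\Loc\M}(\gamma x,\gamma Gy) \]
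of functors on $(\M^c)^\op \times \N^f$. Its outer terms are the restrictions of $\hom_{\Loc\N}(\LL F-,-)$ and $\hom_{\Loc\M}(-,\RR G-)$, so they are homotopical. For fixed $y$, the right leg is $u_{Gy}$, which is a reflection by Corollary \ref{cor:cofibrant}(2). Dually, for fixed $x$, the left leg is a reflection. By Lemma \ref{lem:one-variable}, both legs are therefore reflections of functors on $(\M^c)^\op \times \N^f$.

So the outer terms are both initial among homotopical functors under the middle term, and the space of equivalences between them under the middle term is contractible. Finally, $(\M^c)^\op \times \N^f \to (\Loc\M)^\op \times \Loc\N$ is a localization by part (1), so restriction along it is fully faithful. This gives the contractible space of equivalences $\varphi$ in the statement, and hence the adjunction by (S4).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:equivalence}]
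Let $\eta$ be the unit of the derived adjunction, and let $x \in \M^c$. Choose a weak equivalence $f : Fx \to y$ with $y$ fibrant. Its transpose $f^\sharp : x \to Gy$ is a weak equivalence by hypothesis. The square \eqref{eq:square} gives
\[ \gamma(f^\sharp) \simeq \varphi(\gamma f) \simeq \RR G(\gamma f) \circ \eta_{\gamma x} . \]
Since $\gamma(f^\sharp)$ and $\gamma f$ are equivalences, so is $\eta_{\gamma x}$. Every object of $\Loc\M$ is equivalent to such a $\gamma x$, so $\eta$ is an equivalence. Dually, so is the counit.
\end{proof}

\section{Two-variable Quillen adjunctions}\label{sec:two}

The proof of Theorem \ref{thm:main} is insensitive to the number of variables, and it is visibly functorial. In this section we record both points.

A \bit{two-variable adjunction} consists of functors
\[ \otimes : \C \times \D \to \E , \qquad \ihom_l : \C^\op \times \E \to \D , \qquad \ihom_r : \D^\op \times \E \to \C \]
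together with natural equivalences
\[ T(c,d,e) := \hom_\E(c \otimes d,e) \simeq \hom_\D(d,\ihom_l(c,e)) \simeq \hom_\C(c,\ihom_r(d,e)) . \]
Equivalently, it is a functor $T : \C^\op \times \D^\op \times \E \to \Spc$ that is co/representable in each variable. We regard two-variable adjunctions as forming a full subcategory of $\Fun(\C^\op \times \D^\op \times \E,\Spc)$, and we treat ordinary adjunctions in the same way.

\begin{defn}
A two-variable adjunction between model $\infty$-categories is a \bit{two-variable Quillen adjunction} if, for all cofibrations $f : c \to c'$ in $\C$ and $g : d \to d'$ in $\D$, the map
\[ f \mathbin{\square} g : (c' \otimes d) \sqcup_{c \otimes d} (c \otimes d') \to c' \otimes d' \]
is a cofibration, which is acyclic if $f$ or $g$ is.
\end{defn}

\begin{thm}\label{thm:two}
For a two-variable Quillen adjunction, the restrictions
\[ \C^c \times \D^c \xrightarrow{\otimes} \E , \qquad (\C^c)^\op \times \E^f \xrightarrow{\ihom_l} \D , \qquad (\D^c)^\op \times \E^f \xrightarrow{\ihom_r} \C \]
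preserve weak equivalences. Their localizations $\otimes^\LL$, $\RR\ihom_l$, and $\RR\ihom_r$ canonically form a two-variable adjunction between $\Loc\C$, $\Loc\D$, and $\Loc\E$. This construction is a functor on the $\infty$-category of two-variable Quillen adjunctions between $\C$, $\D$, and $\E$. The construction of Theorem \ref{thm:main} is likewise functorial.
\end{thm}

\begin{proof}
Taking $f$ to be $\varnothing \to c$ shows that $c \otimes - \dashv \ihom_l(c,-)$ is a Quillen adjunction for $c$ cofibrant. Similarly, $- \otimes d \dashv \ihom_r(d,-)$ is one for $d$ cofibrant. Now let $e$ be fibrant and let $f$ be an acyclic cofibration. A lifting problem of a cofibration $g$ against $\ihom_l(f,e)$ transposes to a lifting problem of $f \mathbin{\square} g$ against $e \to \pt$, which has a solution. So $\ihom_l(-,e)$ takes acyclic cofibrations to acyclic fibrations, and by symmetry so does $\ihom_r(-,e)$. The first assertion now follows from Lemma \ref{lem:brown} and its dual, applied in each variable.

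Restrict $T$ to $(\C^c)^\op \times (\D^c)^\op \times \E^f$. Applying $\gamma$ gives maps from this restriction to the three homotopical functors
\[ \hom_{\Loc\E}(\gamma(c \otimes d),\gamma e) , \qquad \hom_{\Loc\D}(\gamma d,\gamma\,\ihom_l(c,e)) , \qquad \hom_{\Loc\C}(\gamma c,\gamma\,\ihom_r(d,e)) . \]
By Corollary \ref{cor:cofibrant}(2) and its dual, these maps are reflections in the variables $e$, $d$, and $c$ respectively. By Lemma \ref{lem:one-variable}, all three are reflections. So the three targets are canonically equivalent, and these equivalences descend to $(\Loc\C)^\op \times (\Loc\D)^\op \times \Loc\E$. This is the required two-variable adjunction.

As a trifunctor, it is obtained by restricting $T$ and then taking the left Kan extension along the localization. Both operations are functors of $T$. The same description applies to the bifunctor in the proof of Theorem \ref{thm:main}.
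\end{proof}

\section{Monoidal and symmetric monoidal model $\infty$-categories}\label{sec:monoidal}

We now descend monoidal structures. Since the unit need not be cofibrant, we adjoin it to the cofibrant objects, which by Corollary \ref{cor:cofibrant}(1) does not change the localization.

\begin{defn}
A (\bit{symmetric}) \bit{monoidal model $\infty$-category} is a closed (symmetric) monoidal $\infty$-category $\V$ with a model structure such that
\begin{itemize}
\item the tensor product is part of a two-variable Quillen adjunction, and
\item there is a weak equivalence $c \to \unit$, with $c$ cofibrant, that is taken to a weak equivalence by $x \otimes -$ and by $- \otimes x$ for every cofibrant $x$.
\end{itemize}
We write $\V' \subset \V$ for the full subcategory of objects that are cofibrant or equivalent to $\unit$.
\end{defn}

\begin{lem}\label{lem:unit}
Let $\Phi : \V \to \N$ be a left Quillen functor that takes some weak equivalence $c \to \unit$ with $c$ cofibrant to a weak equivalence. Then $\Phi|_{\V'}$ preserves weak equivalences.
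\end{lem}

\begin{proof}
Every $a \in \V'$ admits an acyclic fibration $q_a \to a$ with cofibrant source that $\Phi$ takes to a weak equivalence. Indeed, for cofibrant $a$ we use the identity. For $a \simeq \unit$, we factor $c \to \unit$ as a cofibration followed by an acyclic fibration and use two-out-of-three. Now any weak equivalence $a \to b$ in $\V'$ lifts to a map $q_a \to q_b$, which is a weak equivalence between cofibrant objects. We conclude by Lemma \ref{lem:brown} and two-out-of-three.
\end{proof}

The next lemma is standard; compare \cite[\S 4.1.7]{HA}.

\begin{lem}\label{lem:monoids}
Suppose given a (symmetric) monoidal $\infty$-category, or a monoidal $\infty$-category together with a right module. Suppose that the $\infty$-categories involved carry weak equivalences, which the tensor product and the action preserve in each variable. Then the localizations canonically inherit a structure of the same kind, and the localization functors preserve it.
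\end{lem}

\begin{proof}
Such a structure is a functor $\mathcal{O}^\otimes \to \Cat$, for the appropriate $\infty$-operad $\mathcal{O}$, whose value on a tuple of colors is the product of its values on the entries \cite[\S 2.4.2]{HA}. Give these products the componentwise weak equivalences. Each transition functor is built from projections, the unit, the tensor product, and the action, so it preserves weak equivalences. Preserving weak equivalences is a property of a functor, so the diagram lifts uniquely to the $\infty$-category $\RelCat$ of relative $\infty$-categories. Now compose with $\Loc : \RelCat \to \Cat$, which preserves finite products.
\end{proof}

\begin{thm}\label{thm:monoidal}
If $\V$ is a (symmetric) monoidal model $\infty$-category, then $\Loc\V$ has a canonical closed (symmetric) monoidal structure, whose underlying two-variable adjunction is derived from that of $\V$.
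\end{thm}

\begin{proof}
The subcategory $\V'$ contains the unit and is closed under tensor products, so it inherits a (symmetric) monoidal structure. For $x \in \V'$, the functors $x \otimes -$ and $- \otimes x$ preserve weak equivalences in $\V'$. This is clear if $x \simeq \unit$, and it follows from Lemma \ref{lem:unit} if $x$ is cofibrant. By Lemma \ref{lem:monoids}, $\Loc\V'$ is therefore (symmetric) monoidal.

By Corollary \ref{cor:cofibrant}(1), we have $\Loc\V^c \simeq \Loc\V' \simeq \Loc\V$. The resulting tensor product on $\Loc\V$ restricts on $\V^c \times \V^c$ to $\gamma(- \otimes -)$, so it is $\otimes^\LL$. By Theorem \ref{thm:two}, it is closed, with internal homs $\RR\ihom_l$ and $\RR\ihom_r$.
\end{proof}

\section{Enriched model $\infty$-categories}\label{sec:enriched}

Finally, we treat modules. As in \cite{MG21}, an \bit{enrichment and bitensoring} over a closed monoidal $\infty$-category means a right module structure whose action is part of a two-variable adjunction. The two adjoints supply the hom-objects and the cotensors.

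\begin{defn}
Let $\V$ be a monoidal model $\infty$-category. A \bit{$\V$-enriched model $\infty$-category} is a right $\V$-module $\M$ with a model structure such that
\begin{itemize}
\item the action $\odot : \M \times \V \to \M$ is part of a two-variable Quillen adjunction, and
\item there is a weak equivalence $c \to \unit$ in $\V$, with $c$ cofibrant, that is taken to a weak equivalence by $x \odot -$ for every $x \in \M^c$.
\end{itemize}
\end{defn}

\begin{thm}\label{thm:enriched}
If $\M$ is a $\V$-enriched model $\infty$-category, then $\Loc\M$ is canonically enriched and bitensored over $\Loc\V$, with underlying two-variable adjunction derived from the given one.
\end{thm}

\begin{proof}
The action restricts to make $\M^c$ a right $\V'$-module. For $v \in \V'$, the functor $- \odot v$ preserves weak equivalences in $\M^c$, either by Lemma \ref{lem:brown} or because $v \simeq \unit$. For $x \in \M^c$, the functor $x \odot -$ preserves weak equivalences in $\V'$ by Lemma \ref{lem:unit}. So Lemma \ref{lem:monoids} makes $\Loc\M^c \simeq \Loc\M$ a right module over $\Loc\V' \simeq \Loc\V$, with the monoidal structure of Theorem \ref{thm:monoidal}. Restricting to $\M^c \times \V^c$ identifies its action with $\odot^\LL$, which is part of the derived two-variable adjunction of Theorem \ref{thm:two}.
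\end{proof}

\end{document}
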